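\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\nfo}{\overline{\mathfrak{n}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dpi}{\mathrm{d}\pi}
\newcommand{\Kt}{\widetilde{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
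\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{$L^2$-models of minimal representations\\ via a divergence formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilgert, Kobayashi and M\"ollers showed that, apart from one family of exceptions, the action of the conformal algebra of a simple real Jordan algebra by Bessel operators integrates to an irreducible unitary representation on $L^2$ of the minimal orbit of the structure group. We give a short proof of their theorem in full, including the non-spherical representations of the orthogonal groups and the odd Weil representation. The Bessel operators are written in divergence form, boundary terms at the vertex of the orbit are removed by a cut-off function which commutes with one of them, and Nelson's criterion then yields the group action. The proof needs no zeta distributions, principal series, spherical harmonics or admissibility theorems.
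\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In an $L^2$-model of a minimal representation, the Hilbert space and the action of a maximal parabolic subgroup are easy to write down. The rest of the Lie algebra acts by second order differential operators on a singular cone. The problem is to show that these operators come from a group action. The purpose of this paper is to solve it by elementary means for the conformal groups of Jordan algebras.

Let $V$ be a simple real Jordan algebra whose maximal euclidean subalgebra $V^+$ is simple. The rank $r_0$ of $V^+$ is called the split rank. Write $G$ for the identity component of the conformal group, $\gf$ for its Lie algebra and $\kf$ for the standard maximal compact subalgebra. Let $\calO\subseteq V$ be the orbit of a primitive idempotent $c_1\in V^+$ under the connected structure group, and $\mu$ its equivariant measure. There is a representation $\dpi$ of $\gf$ by differential operators on $\calO$, see \eqref{eq:dpi}. Its second order part consists of the \emph{Bessel operators} $\calB_v$, $v\in V$. We consider the function
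\[
 \psi_0(x):=\Kt_{\nu/2}(|x|),\qquad x\in\calO,
\]
where $\Kt_\alpha(t)=(t/2)^{-\alpha}K_\alpha(t)$ is the renormalized $K$-Bessel function and $\nu$ is the integer in \eqref{eq:constants}. For $V=\Sym(k,\RR)$ we also consider the section
\[
 \psi_0^-(x):=(x|c_1)^{1/2}\,\psi_0(x)
\]
of the flat line bundle $\calL\to\calO$ of Example~\ref{ex:main}\,(1). Let $W$ and $W^-$ be the $\gf$-modules generated by $\psi_0$ and $\psi_0^-$. The following is the main theorem of Hilgert, Kobayashi and M\"ollers \cite[Theorem A]{HKM14}.

\begin{theoremA}[Theorems \ref{thm:finite} and \ref{thm:integration}]
Let $r_0\geq2$.
\begin{enumerate}
\item[\textup{(1)}] The function $\psi_0$ fails to be $\kf$-finite precisely when $\gf\cong\mathfrak{so}(a,b)$ with $a,b\geq3$ and $a+b$ odd.
\item[\textup{(2)}] Suppose that $\psi_0$ is $\kf$-finite. Then $W$ is contained and dense in $L^2(\calO,\mu)$, and the action of $\gf$ on $W$ integrates to an irreducible unitary representation of a finite cover of $G$ on $L^2(\calO,\mu)$.
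\item[\textup{(3)}] For $V=\Sym(k,\RR)$ the conclusions of \textup{(2)} also hold for $W^-$ and $L^2(\calO,\calL)$.
\end{enumerate}
\end{theoremA}

Before \cite{HKM14}, these models had been obtained family by family, by Vergne--Rossi \cite{VR76}, Sahi \cite{Sah92}, Dvorsky--Sahi \cite{DS99} and Kobayashi--{\O}rsted \cite{KO03}; see also \cite{BSZ06}. The uniform proof in \cite{HKM14} restricts the Bessel operators to $\calO$ by realizing $\mu$ as a residue of a zeta distribution. It then proves that $W$ is admissible and applies the globalization theorem for unitary Harish-Chandra modules. M\"ollers and Schwarz \cite{MS17} replaced the zeta distributions by computations in local coordinates, in the wider setting of Jordan pairs and orbits of any rank. They construct the group action inside a degenerate principal series, and refer to earlier work for the non-spherical cases. For a recent account with applications see \cite{FL26}.

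Our proof rests on four observations.
\begin{enumerate}
\item[(1)] In terms of the Jordan triple product, $\calB_vf=\dv_\mu\{v,\nabla f,x\}$ on $\calO$. Hence $\calB_v$ is tangential to $\calO$ and formally symmetric.
\item[(2)] One trace computation shows that $\psi_0$ is $\kf$-fixed unless $V$ is euclidean or $V\cong\RR^{p,q}$. In the first exceptional case $\psi_0$ is an exponential. In the second it solves a Helmholtz equation, and $\kf$ acts on its partial derivatives by a two-term formula.
\item[(3)] For orthogonal idempotents $c_1,c_2$ the operator $\calB_{c_2}$ commutes with all functions of $(x|c_1)$. Such functions can be used to cut off the vertex of $\calO$ with no error term.
\item[(4)] The Casimir element acts by a differential operator commuting with all coordinate functions and with a transitive family of vector fields, hence by a constant. So Nelson's Laplacian is diagonalizable on $W$.
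\end{enumerate}
We quote only the basic structure theory of Jordan algebras and simple Lie groups, elementary properties of $K$-Bessel functions, and Nelson's integrability criterion. No result of \cite{HKM14} is assumed. The study of annihilator ideals and of split rank one in \cite{HKM14} is not part of Theorem~A and is not revisited here.

Section~\ref{sec:algebra} constructs $\mu$ and $\dpi$. Section~\ref{sec:group} proves Theorem~A. In Section~\ref{sec:relations} we describe the antecedents of our arguments, and note that the description of the ring of Bessel operators in \cite[Theorem C]{HKM14} holds without its $\kf$-finiteness hypothesis.

\medskip
Notation: $\NN=\{0,1,2,\ldots\}$, $\RR_+=(0,\infty)$, $\nu_+=\max(\nu,0)$. Enveloping algebras are complex, and $D_w$ is the derivative in the direction $w$.

\section{Bessel operators in divergence form}\label{sec:algebra}

After fixing notation we construct the measure on the minimal orbit and the Lie algebra action. Throughout, $V$ and $V^+$ are simple and $r_0\geq2$.

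\subsection{Jordan algebras and their conformal algebras}

The facts recalled in this subsection are classical, see \cite{Ber00,FK94,Hel69}.

\subsubsection{Peirce spaces and structure constants}

Let $\unit$ be the unit of $V$, $n=\dim V$, and $L(x)$ the multiplication by $x$. Let $\vartheta$ be a Cartan involution of $V$, with eigenspaces $V^\pm$. The form $\tau(x,y):=\frac{r_0}{n}\Tr L(xy)$ is associative, and
\[
 (x|y):=\tau(x,\vartheta y)
\]
is an inner product with $L(x)^*=L(\vartheta x)$. The norm $|x|$ and the gradient $\nabla$ refer to this inner product. We fix an orthonormal basis $(b_\alpha)$ and put $\partial_\alpha:=D_{b_\alpha}$.

A Jordan frame $c_1,\ldots,c_{r_0}$ of $V^+$ gives the orthogonal, $\vartheta$-stable Peirce decomposition $V=\bigoplus_{i\leq j}V_{ij}$. Here $L(c_i)$ equals $1$ on $V_{ii}$, equals $\frac12$ on $V_{ij}=V_{ji}$ for $j\neq i$, and vanishes on the other summands. For $i\neq j$ we have
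\[
 V_{ii}\cap V^+=\RR c_i,\quad \dim V_{ii}=e+1,\quad \dim V_{ij}=d,\quad \dim(V_{ij}\cap V^+)=d_0\geq1,
\]
with $e,d,d_0$ independent of $i,j$. In particular $\Tr L(c_i)=n/r_0$, so the $c_i$ are orthonormal. We put
\begin{equation}\label{eq:constants}
 m:=\frac{r_0d}{2},\qquad \delta:=d_0-\frac d2,\qquad \nu:=\frac d2-|\delta|-e-1.
\end{equation}

For $u\in V_{ij}$ with $i\neq j$, the Peirce multiplication rules imply that $u^2\in V_{ii}+V_{jj}$ and that $L(u)$ maps each Peirce space into the sum of the others. For $u\in V^-$ the operator $L(u)$ anticommutes with $\vartheta$. These two kinds of elements span the orthogonal complement of the frame. Consequently, if $A\in\operatorname{End}(V)$ commutes with $\vartheta$ and preserves each Peirce space, then
\begin{equation}\label{eq:trace}
 \Tr(AL(u))=\sum_{j=1}^{r_0}(u|c_j)\Tr(AL(c_j)),\qquad u\in V.
\end{equation}

\subsubsection{The triple product and the structure group}

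The connected structure group $L$ has Lie algebra $\lf=L(V)\oplus\Der(V)$. This algebra is stable under $T\mapsto T^*$, and derivations are skew with respect to $\tau$. Put
\[
 T_{x,y}:=L(x\,\vartheta y)+[L(x),L(\vartheta y)]\in\lf,\qquad \{x,y,z\}:=T_{x,y}z=P(x,z)\vartheta y,
\]
where $P(x,z)=L(x)L(z)+L(z)L(x)-L(xz)$. From $\{x,y,z\}=\{z,y,x\}$ and $T_{x,y}^*=T_{y,x}$ we obtain
\begin{equation}\label{eq:square}
 (\{x,y,z\}|w)=(\{y,z,w\}|x)=(\{x,w,z\}|y).
\end{equation}
The character $\gamma(T):=\frac mn\Tr T$ of $\lf$ satisfies
\begin{equation}\label{eq:gamma}
 \gamma(T_{u,v})=\tfrac d2(u|v).
\end{equation}
The subalgebra $\kf_\lf=\{T\in\lf:T^*=-T\}$ generates a compact subgroup $K_L\subseteq L$, which preserves both the inner product and the triple product.

\subsubsection{The conformal algebra}

The conformal algebra $\gf=\nf\oplus\lf\oplus\nfo$ is a simple graded Lie algebra, and $G$ is its adjoint group. Its elements are triples $(u,T,v)\in V\times\lf\times V$. The subalgebras $\nf$ and $\nfo$ are abelian, and
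\begin{equation}\label{eq:brackets}
\begin{split}
 [(0,T,0),(u,0,\vartheta v)]&=(Tu,0,-\vartheta T^*v),\\
 [(u,0,0),(0,0,\vartheta v)]&=(0,2T_{u,v},0).
\end{split}
\end{equation}
There is a Cartan decomposition $\gf=\kf\oplus\mathfrak p$ with $\kf=\{(v,T,-\vartheta v):v\in V,\ T\in\kf_\lf\}$. The elements $(\unit,0,0)$, $H:=(0,2\,\mathrm{id},0)$ and $(0,0,\unit)$ form an $\mathfrak{sl}_2$-triple. Hence
\[
 J:=(\unit,0,-\unit)\in\kf
\]
is conjugate to $\ii H$ in $\gf_\CC$, and $\ad J$ is semisimple with eigenvalues $0,\pm2\ii$.

\begin{example}\label{ex:main}
(1) For $V=\Sym(k,\RR)$ we have $r_0=k$, $d=1$, $(x|x')=\Tr(xx')$ and $\{a,x,a\}=axa$. Take $c_1=E_{11}$. The orbit $L\cdot c_1$ has the double cover $\RR^k\setminus\{0\}\ni y\mapsto y\,{}^t\!y$. We let $\calL$ be the flat hermitian line bundle whose sections are the odd functions of $y$.

(2) The algebra $\RR^{p,q}$ is $\RR\unit\oplus\RR^{p+q-1}$ with $u^2=\beta(u)\unit$ for $u$ in the second summand, where the quadratic form $\beta$ has $q$ positive and $p-1$ negative squares. Its conformal algebra is $\mathfrak{so}(p+1,q+1)$. For $p,q\geq2$ it is non-euclidean, with
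\[
 r_0=2,\quad e=0,\quad d=p+q-2,\quad \delta=\tfrac12(q-p),\quad \nu=\min(p,q)-2.
\]
The algebras $\RR^{p,q}$ are the only ones for which $\gf_\CC$ can be of type $B$, because a simple Lie algebra of type $B$ has just one $3$-grading up to conjugacy. Thus the exceptional case of Theorem~A\,(1) is exactly the case $V\cong\RR^{p,q}$ with $p,q\geq2$ and $p+q$ odd.
\end{example}

\subsection{The minimal orbit and its measure}

Let $c:=c_1$, $\calO:=L\cdot c$ and $N:=\dim\calO$. Define $\mu:=|x|^{m-N}\mathrm{vol}$, where $\mathrm{vol}$ is the Riemannian measure induced from $V$. We write $\dv_\mu$ for the divergence with respect to $\mu$.

\begin{lemma}\label{lem:orbit}
\begin{enumerate}
\item[\textup{(1)}] $\calO=\RR_+K_Lc$ and $N=e+1+(r_0-1)d$. In particular, $\calO$ is a closed connected analytic submanifold of $V\setminus\{0\}$ on which $\{x,x,x\}=|x|^2x$, and the radial part of $\mu$ is $t^{m-1}\,\mathrm dt$.
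\item[\textup{(2)}] $\dv_\mu(Tx)=\gamma(T)$ for every $T\in\lf$. Equivalently, $\mathrm d\mu(gx)=(\Det g)^{m/n}\,\mathrm d\mu(x)$ for $g\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $L(u)c=L(c)u$, and $Tc=2L(c)Tc$ for a derivation $T$. So the tangent space $\lf c$ equals $L(c)V=\bigoplus_jV_{1j}$. The element $T_{u,c}-T_{c,u}\in\kf_\lf$ sends $c$ to $\frac12u$ if $u\in V_{1j}$ with $j>1$, and to $2u$ if $u\in V_{11}\cap V^-$. Hence $\lf c=\RR c+\kf_\lf c$, and $\RR_+K_Lc$ is open in $\calO$. It is also closed, as $K_L$ is compact, and $\calO$ is connected.

(2) Elements of $\RR_+K_L$ multiply $\mu$ by constants, so it suffices to compute at $x=c$. Let $\Pi$ be the orthogonal projection onto $\lf c$. The Riemannian divergence of $Tx$ at $c$ is $\Tr(\Pi T)$. The claim is therefore
\[
 \Tr(\Pi T)=\gamma(T)+(N-m)(Tc|c).
\]
Being a polynomial in $L(c)$, the projection $\Pi$ is $\tau$-symmetric. So all three terms vanish when $T$ is a derivation. For $T=L(u)=T_{u,\unit}$ the claim follows from \eqref{eq:trace} and \eqref{eq:gamma}, because $\Tr(\Pi L(c_j))=\frac d2$ for $j>1$ and
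\[
 \Tr(\Pi L(c_1))=e+1+(r_0-1)\tfrac d2=\tfrac d2+N-m.\qedhere
\]
\end{proof}

\subsection{The Lie algebra action}

For $v\in V$ the \emph{Bessel operator} is
\[
 \calB_v:=\sum_{\alpha,\beta}(\{b_\alpha,x,b_\beta\}|v)\,\partial_\alpha\partial_\beta+\frac d2D_v.
\]
By \eqref{eq:square} it satisfies
\begin{equation}\label{eq:product}
 \calB_v(gf)=g\,\calB_vf+2(\{v,\nabla g,x\}|\nabla f)+f\,\calB_vg.
\end{equation}
We define differential operators on $V$ by
\begin{equation}\label{eq:dpi}
 \dpi(u,T,\vartheta v):=\ii\,(x|u)+D_{T^*x}+\tfrac12\gamma(T)+\ii\,\calB_v.
\end{equation}

\begin{remark}
In \cite{HKM14} the trace form is $\frac r{r_0}\tau$, where $r$ is the rank of $V$, and the parameter of the Bessel operator is $\frac{r_0d}{2r}$. Taking $\frac r{r_0}x$ as the new variable turns the representation and the generators used there into ours, and the measure into a multiple of $\mu$.
\end{remark}

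\begin{proposition}\label{prop:rep}
The map $\dpi$ is a representation of $\gf$ on $C^\infty(V)$.
\end{proposition}

\begin{proof}
Put $R(X,Y):=[\dpi(X),\dpi(Y)]-\dpi([X,Y])$. We have $[D_{T^*x},(x|u)]=(x|Tu)$, and \eqref{eq:product} gives
\[
 [\calB_v,(x|u)]=2D_{T_{v,u}x}+\tfrac d2(u|v)=\dpi(0,2T_{u,v},0).
\]
So $R(X,Y)=0$ whenever $X$ or $Y$ lies in $\nf$. The Jacobi identity now yields
\[
 [\dpi(A),R(X,Y)]=R([A,X],Y)+R(X,[A,Y]),\qquad A\in\nf.
\]
Give $\nf,\lf,\nfo$ the degrees $-1,0,1$, and use induction on $\deg X+\deg Y$ for $X,Y\in\lf\cup\nfo$. The right hand side vanishes by induction, so $R(X,Y)$ commutes with multiplication by polynomials. It also kills the function $1$, on which $\lf+\nfo$ acts by a character. A differential operator which kills all polynomials is zero.
\end{proof}

\begin{proposition}\label{prop:div}
If $f$ is smooth on an open subset of $V$, then along $\calO$
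\begin{equation}\label{eq:div}
 \calB_vf=\dv_\mu\{v,\nabla f,x\}.
\end{equation}
The operator $\calB_v$ is tangential to $\calO$, and it is formally symmetric with respect to $\mu$.
\end{proposition}

\begin{proof}
The vector field $\{v,\nabla f,x\}=\sum_\alpha(\partial_\alpha f)\,T_{v,b_\alpha}x$ is tangent to $\calO$, since $T_{v,b_\alpha}\in\lf$. By Lemma~\ref{lem:orbit}\,(2) its divergence is
\[
 \sum_{\alpha,\beta}(\{v,b_\alpha,x\}|b_\beta)\,\partial_\alpha\partial_\beta f+\sum_\alpha\gamma(T_{v,b_\alpha})\,\partial_\alpha f.
\]
This equals $\calB_vf$ by \eqref{eq:square} and \eqref{eq:gamma}. The linear map $A_v(x):\xi\mapsto\{v,\xi,x\}$ is symmetric by \eqref{eq:square} and takes values in the tangent space at $x$. It therefore kills the normal space. Thus $\calB_vf=\dv_\mu(A_v\operatorname{grad}(f|_\calO))$, where $\operatorname{grad}$ is the Riemannian gradient of $\calO$. Both remaining assertions follow.
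\end{proof}

From now on we regard $\dpi$ as a representation by differential operators on $\calO$. For $V=\Sym(k,\RR)$ these operators lift to the double cover, and so they also act on sections of $\calL$.

\section{Construction of the unitary representations}\label{sec:group}

We first decide when the generators are $\kf$-finite. Then we verify the hypotheses of Nelson's criterion. We use the following properties of the positive function $\Kt_\alpha$ on $\RR_+$, see \cite{Wat44}:
\begin{equation}\label{eq:K}
 \Kt_\alpha''+\frac{2\alpha+1}{t}\Kt_\alpha'=\Kt_\alpha,\qquad \Kt_\alpha'=-\frac t2\Kt_{\alpha+1},\qquad \Kt_{-1/2}(t)=\frac{\sqrt\pi}{2}\exp(-t).
\end{equation}
As $t\to0$, it is $O(t^{-2\alpha})$, $O(|\log t|)$ or $O(1)$ according as $\alpha>0$, $\alpha=0$ or $\alpha<0$. As $t\to\infty$, it is $O(t^{-\alpha-1/2}\exp(-t))$.

\subsection{$\kf$-finiteness of the generators}

The action of $\calB_v$ on radial functions is governed by the linear map
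\[
 Mx:=\sum_\alpha\{b_\alpha,x,b_\alpha\}.
\]
It is independent of the orthonormal basis, and hence commutes with $K_L$.

\begin{lemma}\label{lem:cases}
We have $Mc_i=(1-e-\delta)c_i+\delta\unit$ for all $i$. Moreover, exactly one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $V$ is euclidean;
\item[\textup{(b)}] $\delta=0$;
\item[\textup{(c)}] $V\cong\RR^{p,q}$ with $p,q\geq2$ and $p\neq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:square} and \eqref{eq:trace},
\[
 (Mc_i|u)=\Tr(P(c_i,u)\vartheta)=2\Tr(\vartheta L(c_i)L(u))-\Tr(\vartheta L(c_iu))=\sum_j(u|c_j)\Tr(P(c_i,c_j)\vartheta).
\]
Here $P(c_i,c_i)$ is the projection onto $V_{ii}$, and for $j\neq i$ the operator $P(c_i,c_j)$ is half the projection onto $V_{ij}$. The traces are thus $1-e$ and $\delta$, which proves the formula.

The three cases are disjoint, as $\delta=\frac d2$ in (a) and $\delta=\frac12(q-p)$ in (c). Suppose that $\delta\neq0$. Then $S:=\delta^{-1}(M-(1-e-\delta))$ commutes with $\kf_\lf\supseteq L(V^-)$ and sends every $c_i$ to $\unit$. If $u\in V^-$ satisfies $uc_i=0$ for some $i$, then
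\[
 u=L(u)Sc_i=SL(u)c_i=0.
\]
Hence $e=0$, and if $r_0\geq3$ then $V^-=0$, which is case (a). If $r_0=2$, then $V=\RR c_1+\RR c_2+V_{12}$. For $z\in V_{12}$ we have $\tau(z^2,c_i)=\frac12\tau(z,z)$ for $i=1,2$. It follows that $u^2=\frac12\tau(u,u)\unit$ for all $u$ in $\unit^\perp=\RR(c_1-c_2)+V_{12}$. So $V\cong\RR^{p,q}$ with $p=d-d_0+1$ and $q=d_0+1\geq2$. This is case (a) if $p=1$, and case (c) otherwise.
\end{proof}

\begin{theorem}\label{thm:finite}
The function $\psi_0$ is $\kf$-finite in cases \textup{(a)} and \textup{(b)}. In case \textup{(c)} it is $\kf$-finite if and only if $p+q$ is even. For $V=\Sym(k,\RR)$ the section $\psi_0^-$ is $\kf$-finite.
\end{theorem}

In view of Example~\ref{ex:main}\,(2), this proves Theorem~A\,(1).

\begin{proof}
Put $Z_v:=\calB_v-(x|v)$, so that $\dpi(v,0,-\vartheta v)=-\ii\,Z_v$. Since $\kf_\lf$ kills $\psi_0$, the Poincar\'e--Birkhoff--Witt theorem shows that $U(\kf)\psi_0$ is spanned by the functions $Z_{v_1}\cdots Z_{v_s}\psi_0$, $s\in\NN$.

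\smallskip
\emph{Case} (a). Here $\nu=-1$, and $\kf_\lf=\Der(V)$ kills $\unit$. So $|x|=(x|\unit)$ on $\calO$, and $\psi_0$ is a multiple of $\exp(-(x|\unit))$. As $\{\unit,x,\unit\}=x$, we get
\begin{equation}\label{eq:even}
 Z_v\psi_0=-\tfrac d2(v|\unit)\,\psi_0.
\end{equation}

\emph{Case} (b). By Lemmas~\ref{lem:orbit} and~\ref{lem:cases} we have $\{x,x,x\}=|x|^2x$ and $Mx=(1-e)x$ on $\calO$. Write a radial function as $F(t)=\phi(t^2/2)$ with $t=|x|$. Then on $\calO$
\[
 \calB_vF=\phi''\,(\{x,x,x\}|v)+\phi'\,(Mx+\tfrac d2x\,|\,v)=\Big(F''+\frac{\nu+1}{t}F'\Big)(x|v),
\]
because $\nu+1=\frac d2-e$. So $Z_v\psi_0=0$ by \eqref{eq:K}, and $\psi_0$ is $\kf$-fixed.

\smallskip
\emph{Case} (c). Let $\varepsilon$ be $+1$ on $\RR\unit+V^-\cong\RR^p$ and $-1$ on the orthogonal complement $\RR^q$. The multiplication rule of $\RR^{p,q}$ gives
\[
 \{\xi,x,\xi\}=(\xi|x)\xi-\tfrac12(\xi|\varepsilon\xi)\,\varepsilon x.
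\]
This formula is unchanged under $\varepsilon\mapsto-\varepsilon$, so we may assume $p<q$ in what follows. Use orthonormal coordinates $x=(x',x'')\in\RR^p\times\RR^q$, with Laplacians $\Delta',\Delta''$ and $\varepsilon b_j=\varepsilon_jb_j$. By Lemma~\ref{lem:orbit}\,(1), $\calO$ is open and closed in the connected cone $\{|x'|=|x''|\neq0\}$, and so equals it. With the Euler operator $E$ we have
\[
 Z_j:=Z_{b_j}=(E+\tfrac d2)\partial_j-\tfrac12\varepsilon_jx_j(\Delta'-\Delta'')-x_j.
\]
Extend $\psi_0$ off the cone by $\Phi(x):=\Kt_{\nu/2}(\sqrt2\,|x'|)$. Since $\nu=p-2$, \eqref{eq:K} says that $\Delta'\Phi=2\Phi$. On any function $F(x')$ with $\Delta'F=2F$,
\begin{equation}\label{eq:Zj}
 Z_jF=0\quad(j>p),\qquad Z_jF=(E+\tfrac d2)\partial_jF-2x_jF\quad(j\leq p).
\end{equation}
Let $j\leq p$. Apply $\partial_i$ to $x_i\partial_j\Phi=x_j\partial_i\Phi$ and sum over $i\leq p$. This gives
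\[
 (E+p-1)\partial_j\Phi=2x_j\Phi.
\]
For a homogeneous polynomial $h$ of degree $s$ on $\RR^p$ put $\Phi_h:=h(\partial)\Phi$. Applying $h(\partial)$ to the last identity, we find
\[
 (E+s+p-1)\partial_j\Phi_h=2x_j\Phi_h+2\Phi_{\partial_jh}.
\]
We insert this into \eqref{eq:Zj} and obtain
\begin{equation}\label{eq:ladder}
 Z_j\Phi_h=\Big(\frac{q-p}2-s\Big)\partial_j\Phi_h+2\Phi_{\partial_jh},\qquad j\leq p.
\end{equation}
If $p+q$ is even, it follows that $U(\kf)\psi_0$ lies in the finite-dimensional span of the $\Phi_h$ with $\deg h\leq\frac12(q-p)$. If $p+q$ is odd, the first coefficient in \eqref{eq:ladder} never vanishes. The polynomials $h(\xi)=(\xi_1+\ii\,\xi_2)^s$ are killed by $\partial_1+\ii\,\partial_2$. So $(Z_1+\ii\,Z_2)^s\psi_0$ is a non-zero multiple of
\[
 (\partial_1+\ii\,\partial_2)^s\Phi\big|_\calO=(-1)^s(x_1+\ii\,x_2)^s\,\Kt_{\nu/2+s}(|x|).
\]
These functions transform by distinct characters under rotations of the $(x_1,x_2)$-plane. They are therefore linearly independent, and $\psi_0$ is not $\kf$-finite.

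\smallskip
\emph{The section $\psi_0^-$.} Under $x=y\,{}^t\!y$ the operator $Z_v$ becomes $\sum_{i,j}v_{ij}(\frac14\partial_{y_i}\partial_{y_j}-y_iy_j)$. Indeed, for $a\in V$ both operators multiply $\exp((x|a))$ by $\Tr(axav)+\frac12\Tr(av)-\Tr(xv)$, and these exponentials span all $2$-jets. For $w\in\CC^k$ put $\varphi_w(y):=({}^t\!wy)\exp(-|y|^2)$. Then
\begin{equation}\label{eq:odd}
 Z_v\varphi_w=-\varphi_{vw}-\tfrac12\Tr(v)\,\varphi_w,
\end{equation}
while $\kf_\lf$ acts by infinitesimal rotations of $y$. So $\{\varphi_w:w\in\CC^k\}$ is a $\kf$-module, and it contains $\psi_0^-=\frac{\sqrt\pi}2y_1\exp(-|y|^2)$.
\end{proof}

\subsection{Square integrability}

For the rest of Section~\ref{sec:group} we assume that $\psi_0$ is $\kf$-finite, and we treat parts (2) and (3) of Theorem~A together. Let $(\psi,\calH)$ be either $(\psi_0,L^2(\calO,\mu))$ or $(\psi_0^-,L^2(\calO,\calL))$, and write $W=U(\gf)\psi$ in both cases. In the second case, functions on which $\gf$ acts are understood to be sections of $\calL$.

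\begin{proposition}\label{prop:L2}
$W$ is a dense subspace of $\calH$.
\end{proposition}

\begin{proof}
Put $\kappa:=|\delta|$ in case (c), and $\kappa:=0$ otherwise. Let $\calE$ be the span of the products $\phi(x)\Kt_{\nu/2+j}(|x|)$, where $j\in\NN$ and $\phi$ is smooth on $\calO$ and positively homogeneous of degree at least $2j-\kappa$. Since
\[
 D_{Tx}\Kt_\alpha(|x|)=-\tfrac12(Tx|x)\Kt_{\alpha+1}(|x|),
\]
the space $\calE$ is stable under $\nf+\lf$. It contains $U(\kf)\psi$ by the proof of Theorem~\ref{thm:finite}. In case (c) this holds because each of the at most $\kappa$ partial derivatives applied to $\Phi$ raises $2j-\deg\phi$ by one. As $\gf=(\nf+\lf)+\kf$, we get $W=U(\nf+\lf)U(\kf)\psi\subseteq\calE$.

In the cases (a), (b), (c) the number $\nu_++\kappa$ equals $0$, $(\frac d2-e-1)_+$, $\frac d2-1$, respectively. It is always less than $\frac d2\leq\frac m2$. Choose $\sigma$ with $\nu_++\kappa<\sigma<\frac m2$. The bounds on $\Kt_\alpha$ show that every $f\in\calE$ is $O(|x|^{-\sigma}\exp(-\frac34|x|))$ on $\calO$. By Lemma~\ref{lem:orbit}\,(1), even $\exp(\frac12|x|)f$ lies in $\calH$.

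Now let $f\in\calH$ be orthogonal to $W$, and hence to $U(\nf)\psi=\CC[V]\psi$. Consider the complex measure $\psi\overline f\mu$ on $V$. It integrates $\exp(\frac12|x|)$, so its Fourier transform is real analytic. All its moments vanish, so the Fourier transform is zero. Since $\psi\neq0$ almost everywhere, $f=0$.
\end{proof}

\subsection{Infinitesimal unitarity}

Elements of $W$ may be unbounded near the vertex of $\calO$, so we must go beyond formal symmetry. We do this on the largest possible $\gf$-module,
\[
 \calD:=\{f\text{ smooth on }\calO:\ U(\gf)f\subseteq\calH\}\supseteq W.
\]

For $X=(u,0,0)$ and for $X=(0,T,0)$ define, respectively,
\begin{equation}\label{eq:rho}
\begin{split}
 \rho_X(t)f(x)&:=\exp(\ii\,t(x|u))\,f(x),\\
 \rho_X(t)f(x)&:=\exp(\tfrac t2\gamma(T))\,f(\exp(tT^*)x).
\end{split}
\end{equation}
For sections of $\calL$ the flow is lifted to the double cover. By Lemma~\ref{lem:orbit}\,(2) these are strongly continuous unitary groups on $\calH$. For $f\in\calD$ the identity $\rho_X(t)f-f=\int_0^t\rho_X(s)\dpi(X)f\,\mathrm ds$ holds pointwise, and hence in $\calH$. Therefore
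\begin{equation}\label{eq:generator}
 \text{the skew-adjoint generator of $\rho_X$ extends $\dpi(X)|_\calD$}\qquad(X\in\nf\cup\lf).
\end{equation}

\begin{proposition}\label{prop:skew}
For every $X\in\gf$ the operator $\dpi(X)$ is skew-symmetric on $\calD$.
\end{proposition}

\begin{proof}
For $X\in\nf+\lf$ this follows from \eqref{eq:generator}. Let $I$ be the space of all $v\in V$ for which $\calB_v$ is symmetric on $\calD$. By \eqref{eq:brackets} we have $[\dpi(0,T,0),\calB_v]=-\calB_{T^*v}$. So $I$ is stable under $\lf\supseteq L(V)$, and is an ideal of $V$. As $V$ is simple, it suffices to show that $B:=\calB_{c_2}$ is symmetric on $\calD$.

Choose $\eta\in C_c^\infty(\RR)$ with $\eta=1$ near $0$, and put for $R\geq1$
\[
 \chi_R(x):=1-\eta(R\,(x|c_1)),\qquad \omega_R(x):=\eta(|x|/R).
\]
The product $\chi_R\omega_R$ has compact support in $\calO$. Both factors are uniformly bounded and tend to $1$ almost everywhere as $R\to\infty$. For $\chi_R$ this holds because $(x|c_1)$ is a non-zero analytic function on the connected manifold $\calO$.

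The gradient of $\chi_R$ is proportional to $c_1$, and $T_{c_2,c_1}=0$. Hence $\{c_2,\nabla\chi_R,x\}=0$. By \eqref{eq:product} and \eqref{eq:div}, the operator $B$ \emph{commutes with multiplication by $\chi_R$}. For $f\in\calD$ and $f_R:=\chi_R\omega_Rf$ we thus have
\[
 Bf_R=\chi_R\Big(\omega_R\,Bf+2\sum_\alpha(\partial_\alpha\omega_R)\,D_{T_{c_2,b_\alpha}x}f+(B\omega_R)f\Big).
\]
The functions $D_{Tx}f$, $T\in\lf$, lie in $\calH$. The functions $\partial_\alpha\omega_R$ and $B\omega_R$ are uniformly $O(1/R)$, since $\omega_1\in C_c^\infty(V)$ and the operators $\partial_\alpha$ and $B$ are homogeneous of degree $-1$. So $f_R\to f$ and $Bf_R\to Bf$ in $\calH$. For $g\in\calD$, Proposition~\ref{prop:div} gives $\langle Bf_R,g\rangle=\langle f_R,Bg\rangle$, and we let $R\to\infty$.
\end{proof}

\begin{remark}\label{rem:rankone}
The second idempotent is essential. On $L^2(\RR_+,\mathrm dt)$ consider the action of $\mathfrak{sl}(2,\RR)$ by $\ii\,t$, $t\partial_t+\frac12$ and $\ii\,B$, where $B=\partial_tt\partial_t$. It is formally skew-symmetric. The function $f=K_0$ is $\kf$-fixed and generates a module inside $L^2$, which contains $g=tK_0'$. Nevertheless $\langle Bf,g\rangle-\langle f,Bg\rangle=-\lim_{t\to0}(tK_0'(t))^2=-1$.
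\end{remark}

\subsection{Integration}

We use Nelson's criterion in its original form.

\begin{theorem}[{\cite[Theorem 5]{Nel59}}]\label{thm:Nelson}
Let a finite-dimensional real Lie algebra act by skew-symmetric operators on a dense invariant subspace $W$ of a Hilbert space. Suppose that $\sum_iX_i^2$ is essentially self-adjoint on $W$ for some basis $(X_i)$. Then there is a unique unitary representation $\pi$ of the corresponding simply connected Lie group such that, for every $X$ in the Lie algebra, the generator of $\pi(\exp tX)$ is the closure of $X|_W$.
\end{theorem}

\begin{theorem}\label{thm:integration}
The action of $\gf$ on $W$ integrates to an irreducible unitary representation $\pi$ of a finite cover of $G$ on $\calH$.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $(X_i)$ and $(Y_j)$ be bases of $\mathfrak p$ and $\kf$ which are orthonormal for the Killing form and its negative, respectively. The Casimir element is $C=\sum X_i^2-\sum Y_j^2$. The differential operator $\dpi(C)$ commutes with all the functions $(x|u)$, among which are local coordinates at each point of $\calO$. So it is multiplication by a function. It also commutes with $\dpi(\lf)$, so this function is constant. Hence
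\[
 \Delta:=\dpi\Big(\sum X_i^2+\sum Y_j^2\Big)=\text{const}+2\sum\dpi(Y_j)^2.
\]
The $\kf$-finite vectors of any $\gf$-module form a submodule. By Theorem~\ref{thm:finite}, $W$ is therefore a sum of finite-dimensional $\Delta$-stable subspaces. By Proposition~\ref{prop:skew}, $\Delta$ is symmetric on each of them. So $(\Delta\pm\ii)W=W$. This space is dense by Proposition~\ref{prop:L2}, and hence $\Delta$ is essentially self-adjoint. Theorem~\ref{thm:Nelson} gives a unitary representation $\pi$ of the universal cover $\widetilde G$.

\smallskip
\emph{Irreducibility.} A skew-adjoint operator has no proper skew-adjoint extension. So \eqref{eq:generator} gives $\pi(\exp tX)=\rho_X(t)$ for $X\in\nf\cup\lf$. The functions $\exp(\ii\,(x|u))$ generate the maximal abelian von Neumann algebra $L^\infty(\calO)$ on $\calH$. A bounded operator commuting with $\pi$ is therefore multiplication by an element of $L^\infty(\calO)$. By \eqref{eq:rho} this element is invariant under the transitive group $L$, and so it is constant.

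\smallskip
\emph{Finiteness of the cover.} Let $\Gamma$ be the center of $\widetilde G$, so that $G=\widetilde G/\Gamma$. The connected subgroup $K'\subseteq\widetilde G$ with Lie algebra $\kf$ is closed and simply connected, and contains $\Gamma$ \cite[Theorem 6.31]{Kna02}. By irreducibility $\Gamma$ acts by scalars. It thus suffices to find a subgroup of finite index in $\Gamma$ which fixes $\psi$.

In case (b) all of $K'$ fixes $\psi$. In case (c) the algebra $\kf\cong\mathfrak{so}(p+1)\oplus\mathfrak{so}(q+1)$ is semisimple, so $K'$ is compact and $\Gamma$ is finite. In case (a) the element $J$ is central in $\kf$ by \eqref{eq:brackets}. As $\gf$ is simple, the center of $\kf$ has dimension at most one. So $K'$ is the product of $\exp(\RR J)$ and a compact group. The element $z:=\exp(4\pi J)$ lies in $\Gamma$, by the eigenvalues of $\ad J$. It generates a subgroup of finite index, because $K'/\langle z\rangle$ is compact. By \eqref{eq:even} and \eqref{eq:odd},
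\[
 \dpi(J)\psi_0=\ii\,m\,\psi_0,\qquad \dpi(J)\psi_0^-=\ii\,(m+1)\,\psi_0^-.
\]
Since $2m$ is an integer, $z$ fixes $\psi$.
\end{proof}

Together with Proposition~\ref{prop:L2}, this proves parts (2) and (3) of Theorem~A.

\section{Relation to earlier work}\label{sec:relations}

We compare the steps above with the existing proofs, and then record a by-product.

\subsection{Origins of the arguments}

The Bessel operators go back to Dib \cite{Dib90} for euclidean algebras (see \cite[Chapter XV]{FK94}), and to Kobayashi and Mano \cite{KM11} for $\RR^{p,q}$. The generator $\psi_0$ comes from \cite{Sah92,DS99,KO03}. The plan of integrating the module generated by $\psi_0$ is that of \cite{HKM14}.

The closest precursor of \eqref{eq:div} is in the work of Dvorsky and Sahi \cite{DS99}. To show that the Fourier transform of $\psi_0\mu$ is spherical in case (b), they expand a vector field in a basis of $\lf$ and integrate by parts using the equivariance of $\mu$. They evaluate the constant corresponding to our $1-e$ separately for each value of $e$. For euclidean algebras, Meng \cite{Men11} works with a Laplace operator on $\calO$. Here \eqref{eq:div} replaces the residue argument of \cite[Theorem 1.12]{HKM14} and, for our orbit, the coordinate computations of \cite{MS17}. Proposition~\ref{prop:rep} is verified by direct calculation in \cite{Moe10}; a general construction of such realizations is given in \cite{BC17}.

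The three cases in Lemma~\ref{lem:cases} are well known. They are taken from Helwig's classification in \cite{HKM14} and from root systems in \cite{MS17}. Formula \eqref{eq:ladder} replaces the recursion on spherical harmonics in \cite[Theorem 2.19]{HKM14}. The first half of Proposition~\ref{prop:L2} follows the idea of \cite[Proposition 2.24]{HKM14}. In \cite[Proposition 2.26]{HKM14}, skew-symmetry on $W$ is inferred from symmetry on test functions. Proposition~\ref{prop:skew} supplies the argument at the vertex, which is needed in view of Remark~\ref{rem:rankone}.

Writing Nelson's Laplacian in terms of the Casimir elements of $\gf$ and $\kf$ is a classical device, cf.\ \cite{Nel59,Dav71}. The density argument is the usual one for Hermite functions, and the irreducibility argument is Mackey's.

\subsection{The ring of Bessel operators}

In \cite[Theorem C]{HKM14} the next statement is derived from Theorem~A by means of the unitary inversion operator, and so only when $\psi_0$ is $\kf$-finite. The inversion can instead be applied in the enveloping algebra, which removes this restriction.

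\begin{corollary}
For every $V$ as in Section~\textup{\ref{sec:algebra}}, the algebra of differential operators on $\calO$ generated by the $\calB_v$, $v\in V$, is isomorphic to $\CC[V]|_\calO$.
\end{corollary}

\begin{proof}
The kernel of the action of $U(\gf)$ on $C^\infty(\calO)$ is a two-sided ideal. It is therefore stable under the automorphism $\exp(\frac\pi2\ad J)$. This automorphism sends $H$ to $-H$, and hence $\nf$ to $\nfo$. So it induces an isomorphism from $\dpi(U(\nf))=\CC[V]|_\calO$ onto $\dpi(U(\nfo))$.
\end{proof}

\end{document}
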